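\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Deterministic Online Hitting Set for Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that online hitting set for axis-parallel rectangles of arbitrary size and aspect ratio admits a deterministic $O(\log n)$-competitive algorithm, where $n$ is the number of candidate points. This ratio is optimal, even among randomized algorithms. It improves the $O(\log^2 n)$ bound inherited from online set cover and answers a question of Khan, Lonkar, Rahul, Subramanian, and Wiese. The same ratio holds for polygons with a bounded number of edges whose directions come from a fixed finite set. Unlike disks, rectangles can have dense Delaunay graphs and do not admit $\eps$-nets of linear size. Our algorithm does not round a fractional solution. It keeps a weight for every subset of the candidates, and therefore takes exponential time.
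\end{abstract}

\section{Introduction}

In online hitting set for rectangles, a set $P$ of $n\ge2$ candidate points in the plane is known at the outset. Closed axis-parallel rectangles, each containing a candidate, then arrive one by one. Before the next arrival, the current rectangle must contain a selected candidate, and selections are permanent. The number of selected points is measured against the offline optimum $k$, the least number of candidates that hit all the requests.

Rectangles cut out $O(n^4)$ subsets of $P$, so the online set-cover algorithm of Alon, Awerbuch, Azar, Buchbinder, and Naor~\cite{alon} is $O(\log^2 n)$-competitive. Khan, Lonkar, Rahul, Subramanian, and Wiese~\cite{khan} asked for either a ratio of $o(\log^2 n)$ or a nearly matching lower bound. We determine the optimal ratio up to a constant factor.

\begin{theorem}\label{thm:rect}
There is a deterministic online algorithm that, for every set of $n$ candidates in the plane and every sequence of axis-parallel rectangles with offline optimum $k$, selects $O(k\log n)$ points.
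\end{theorem}

The ratio $\Omega(\log n)$ is unavoidable already for intervals on a line, both for deterministic~\cite{even} and for randomized algorithms~\cite{zcz}.

Zhou, Cao, and Zhang~\cite{zcz} recently obtained a randomized $O(\log n)$ ratio for disks, and more generally for range spaces whose Delaunay graphs have linearly many edges on every subset. Rectangles lie outside this class, since their Delaunay graphs can have quadratically many edges. There is also an obstacle to rounding. Pach and Tardos~\cite{pt} showed that $\eps$-nets for rectangles may need $\Omega(\eps^{-1}\log\log\eps^{-1})$ points, so the natural linear program has an unbounded integrality gap. The standard analysis of online covering pays a factor $\log n$ for a fractional solution and multiplies it by a rounding loss, which is at least this gap. Theorem~\ref{thm:rect} shows that for rectangles the two losses need not multiply.

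The proof also handles unions, in which the algorithm is not told which piece of a request the optimum hits.

\begin{theorem}\label{thm:union}
Fix an integer $q$ and a finite set $\mathcal D$ of directions. There is a deterministic $O(\log n)$-competitive algorithm for requests that are unions of at most $q$ parallelograms with side directions in $\mathcal D$. The same holds for polygons, convex or not, with at most $q$ edges, all with directions in $\mathcal D$. The constant depends only on $q$ and $|\mathcal D|$.
\end{theorem}

These results concern the competitive ratio alone. The algorithm takes time exponential in $n$, and its constants are enormous. We leave open whether the same ratio is achievable in polynomial time or for weighted points.

\subsection{Related work}

Even and Smorodinsky~\cite{even} proved logarithmic bounds for intervals, halfplanes, and unit disks. Khan et al.~\cite{khan} obtained the ratio $O(\log N)$ for squares on an $N\times N$ grid. De, Singh, and T\'oth obtained logarithmic ratios for bottomless rectangles~\cite{deesa} and for homothets of a fixed polygon~\cite{deswat}. The closest result to ours is their $O(\varrho\log n)$ ratio for rectangles of aspect ratio at most $\varrho$~\cite{deswat}. Hathcock, Subramanian, Umboh, and Zlatin~\cite{hsuz} treat unions of a leftless and a topless rectangle, with a logarithmic ratio for unit costs and $O(\log n\log\log n)$ for weighted points. An approach through shallow-cell complexity by Bhore, Gupta, and Kumar~\cite{bgk} was retracted; see~\cite{hsuz,zcz}.

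Several of our ingredients are standard. Weighting all hypotheses goes back to the weighted majority algorithm~\cite{lw}, and selecting a net under multiplicative weights follows Br\"onnimann and Goodrich~\cite{bg}. Our weights stand in for a posterior distribution on the optimum, a viewpoint developed for fractional online problems in~\cite{kmps}. Updating them by bets against their own predictions is in the spirit of defensive forecasting~\cite{vts}. Aronov, Ezra, and Sharir~\cite{aes} construct nets by splitting rectangles along the lines of a balanced tree and counting empty anchored rectangles. Selecting extreme candidates of cells, and covering polygons by parallelograms, are devices used in~\cite{deswat}.

\subsection{Technical overview}

Every subset of $P$ is a hypothesis about the optimum. A sampling argument lets us concentrate on unhit rectangles that contain exactly one optimal point $c$. For such a rectangle the weights give a distribution $\nu$ for the location of $c$. We cut the rectangle into horizontal and vertical slabs of small constant mass, and we select a constant number of points that include a net for $\nu$.

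Suppose that a later unhit rectangle contains $c$ and passes through the top of the horizontal slab of $c$. To avoid the net, it must have a vertical side very close to $c$. The weights then concentrate enough to single out the \emph{vertical} slab of $c$ in the earlier rectangle. We record such an event by putting a flag on the slab. Likewise, a horizontal overlap flags the horizontal slab.

One of the two slabs is flagged first. Consider the rectangles for which the horizontal slab comes first. Whenever one of them is overlapped vertically, the height of $c$ in it has already been flagged. There are only $O(\log n)$ vertical scales around $c$. Hence, if the number of these rectangles greatly exceeds $k\log n$, many of them have a predecessor whose flag locates $c$ far more accurately than the current $\nu$ does. We call a hypothesis \emph{exposed} when this happens.

The main difficulty is that different hypotheses may point to different predecessors, so that every location seems to be predicted by some flag. Lemma~\ref{lem:share} rules this out by comparing two independent hypotheses and examining the later of their two predecessors. It shows that the exposed hypotheses always have little weight. We can therefore reward them at the expense of the rest, and no hypothesis can collect this reward too often.

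\section{Reduction to rectangles with a single optimal point}

Let $L=\lceil\log_2 n\rceil$. The following proposition is the core of the paper. The procedure in it is not required to hit the rectangles it receives.

\begin{proposition}\label{prop:learner}
There is an absolute constant $c_0$ such that, for all $0<\theta\le1/2$ and $0<\eta\le1$, some deterministic online procedure, called a \emph{learner}, has the following properties. Suppose that it receives axis-parallel rectangles $R_1,\dots,R_M$, each containing a candidate and none containing a point that the learner selected earlier. Then
\begin{itemize}
\item[(a)] it selects at most $\theta^{-c_0}(1+\eta M)$ points;
\item[(b)] for every $C\subseteq P$, the number of indices $t$ with $|C\cap R_t|=1$ is at most
\[
2\theta M+\theta^{-c_0}\eta^{-1}(1+|C|L).
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:rect} and~\ref{thm:union}]
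First consider unions of parallelograms, of which Theorem~\ref{thm:rect} is a special case. Number the pieces of each request by $b\in\{1,\dots,q\}$. For each $b$, each pair $d$ of directions in $\mathcal D$, and each integer $a\ge0$, create a learner $(b,d,a)$. It uses the directions of $d$ as coordinate axes and has parameters
\[
\theta_a=\frac1{100q(a+1)^2},\qquad \eta_a=(3/4)^a.
\]
Ignore requests that are already hit. On the $m$th unhit request, select an arbitrary candidate in it. If piece $b$ contains a candidate and has directions $d$, pass it to every learner $(b,d,a)$ with $2^a\le m$, and select whatever these learners select. Each learner's input satisfies the assumption of Proposition~\ref{prop:learner}.

Let $M$ be the number of unhit requests. By (a), the cost is at most
\[
M+q|\mathcal D|^2\sum_{a:\,2^a\le M}\theta_a^{-c_0}(2^{-a}+\eta_a)M=O(M).
\]

To bound $M$, let $\OPT$ be an optimal hitting set. Form $C_a$ by keeping each of its points independently with probability $2^{-a-1}$. Every unhit request has a piece with $N\ge1$ points of $\OPT$. For $a=\lfloor\log_2N\rfloor\le\log_2k$, this piece contains exactly one point of $C_a$ with probability at least $1/(2e)$. Unless the request is among the first $k$ unhit requests, the piece is passed to a learner with this index $a$. Apply (b) to $C_a$, take expectations, and sum over the learners with $a\le\log_2 k$:
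\[
\frac{M-k}{2e}\le\sum_{a\le\log_2k}\Bigl(2q\theta_aM+q|\mathcal D|^2\theta_a^{-c_0}\eta_a^{-1}(1+2^{-a}kL)\Bigr)\le\frac M{30}+O(kL).
\]
Thus $M=O(kL)$.

For a polygon, cut along the lines through its vertices in one direction of $\mathcal D$. This gives $O(q^2)$ trapezoids and triangles with side directions in $\mathcal D$. A cut parallel to a leg splits a trapezoid into a parallelogram and a triangle. A triangle is the union of three parallelograms, each spanned by one vertex and the three edge midpoints. So polygons reduce to the first case.
\end{proof}

\section{The learner}

Replace each coordinate by its rank, breaking ties arbitrarily. Then $P\subseteq\{0,\dots,2^L-1\}^2$, no two candidates share a coordinate, and each rectangle becomes a product $R_t=X_t\times Y_t$ of integer intervals containing the same candidates. We call the processing of $R_t$ \emph{round $t$}. A \emph{dyadic interval} has the form $\{b2^e,\dots,(b+1)2^e-1\}$, and its two halves are \emph{siblings}. Definitions stated for the $y$-axis also apply with the axes exchanged.

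Let $K=241$, let $\delta_0$ be the largest power of two not exceeding $2^{-300}\theta$, and put
\[
\delta_\ell=\delta_{\ell-1}^{40}\quad(1\le\ell\le2K),\qquad
\eps_i=\delta_{2i-1}\quad(1\le i\le K),\qquad
\lambda=\eps_K^{15}/10.
\]
We call $\ell\in\{0,\dots,2K\}$ a \emph{level} and $i\in\{1,\dots,K\}$ a \emph{stage}. The reciprocals of all these parameters are $\theta^{-O(1)}$.

\subsection{Slabs, anchors, and selected points}\label{sec:slabs}

In some rounds, called \emph{served}, the learner computes a probability distribution $\nu$ on the candidates of the current rectangle $R=X\times Y$ and selects points. Fix such a round.

Let $G(z)=\nu\{p:y(p)\le z\}$. An integer $z$ is a \emph{$y$-mark} of level $\ell$ if $(G(z-1),G(z)]$ contains a multiple of $\delta_\ell$. There are at most $1/\delta_\ell$ such marks. Each is the height of a candidate in $R$ and is also a mark of every larger level. The \emph{$y$-slabs} of level $\ell$ are the maximal subintervals of $Y$ without a mark of that level. There are at most $2/\delta_\ell$ of them, and each has mass less than $\delta_\ell$. We say that a point lies in a subset of the $y$-axis if its height does.

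A \emph{$y$-anchor} of stage $i$ is a dyadic interval $W\subseteq Y$ such that both $W$ and its sibling contain a mark of level $2i-1$. There are at most $2/\eps_i$ such anchors, because a binary tree has fewer branching nodes than leaves.

The learner selects the following candidates of $R$, for both axes and all levels and stages.
\begin{itemize}
\item[(S1)] Every candidate on a mark, and a set that meets every axis-parallel rectangle of mass at least $\delta_{2K}$. By the $\eps$-net theorem~\cite{hw}, such a set exists with $O(\delta_{2K}^{-1}\log\delta_{2K}^{-1})$ points.
\item[(S2)] For each $y$-anchor $W$, the leftmost and the rightmost candidate of $R$ in $W$.
\item[(S3)] If $|X|\ge2$, take the two halves of the smallest dyadic interval containing $X$. For each half $H$ and each $y$-slab $F$, select the candidate of $R\cap(H\times F)$, if there is one, that is horizontally nearest to the other half.
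\end{itemize}
In total these are $O(\delta_{2K}^{-2})$ points.

Let $c$ be a candidate of $R$ that is not selected in this round. It lies in a slab of every level on each axis, and $\nu(c)<\delta_{2K}$. At stage $i$, its slabs of levels $2i-2$, $2i-1$, and $2i$ are its \emph{outer}, \emph{middle}, and \emph{inner} slabs. Its \emph{$y$-zone} is the outer $y$-slab minus the inner one. The zone consists of an \emph{upper side} and a \emph{lower side}, each a possibly empty interval. The \emph{cell} of $c$ is the product of its two middle slabs. An open quadrant with apex $c$ is \emph{heavy} if its intersection with the cell has mass at least $\eps_i^{14}$.

\begin{definition}[Regular points]
An unselected candidate $c$ of $R$ is \emph{regular} if the following hold at every stage, and \emph{irregular} otherwise.
\begin{itemize}
\item[(R1)] On each axis, some anchor is contained in the outer slab of $c$, misses its middle slab, and has $c$ in its sibling.
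\item[(R2)] There is a heavy quadrant above $c$, one below $c$, one to its left, and one to its right.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
The irregular candidates have total mass at most $1/20$.
\end{lemma}
\begin{proof}
Fix a stage $i$ and an outer $y$-slab, and let $N$ be the set of marks of level $2i-1$ in it. For an unselected $c$ in this slab, the siblings of the dyadic intervals containing $y(c)$ partition all other heights. Consider those that meet $N$. If there are at least five, then three lie on the same side of $c$, and the middle one of these is an anchor as required in (R1).

Otherwise, list them by decreasing length and record for each whether it is above or below $c$. This word has length at most four, and it determines which marks of $N$ lie below $c$. That is clear for a word of length at most one. For a longer word, the first listed interval is a half of the smallest dyadic interval containing $N$. The first letter says which half, and we apply induction to the marks in the other half. There are $31$ words, so these candidates occupy at most $31$ middle slabs. Hence (R1) fails on mass at most $62\eps_i/\delta_{2i-2}$ per axis.

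In one cell, take the lowest unselected candidate with no heavy upper quadrant. All other such candidates of the cell lie in its upper quadrants, so their total mass, including its own, is at most $3\eps_i^{14}$. There are at most $4\eps_i^{-2}$ cells and four directions, so (R2) fails on mass at most $48\eps_i^{12}$. Summing over the stages proves the lemma.
\end{proof}

A served round $s$ is \emph{wild} for a set $C\subseteq P$ if $C\cap R_s$ meets at least five slabs of round $s$ of the same axis and level. Otherwise it is \emph{tame} for $C$.

\begin{lemma}\label{lem:wild}
For every $C\subseteq P$, only $O(|C|L)$ served rounds are wild.
\end{lemma}
\begin{proof}
Fix a level, and suppose that $C\cap R_s$ meets five $y$-slabs of that level. For one of the two halves $H$ in (S3), the set $C'=\{p\in C\cap R_s:x(p)\in H\}$ meets three of them. Say that $H$ is the right half; the other case is its mirror image. Let $F$ be the middle one of the three slabs, and let $z$ be the point selected for $H$ and $F$.

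Sort $C'$ by height. There are consecutive points $p,p'$ with $y(p)\le y(z)\le y(p')$, and at least one of them lies in $F$. The box
\[
[\min H,\ \max\{x(p),x(p')\}]\times[y(p),y(p')]
\]
lies in $R_s$, contains $z$, and contains no point of $C$ besides $p$ and $p'$. Since $z$ is selected, no later round yields the same triple $(H,p,p')$.

For a given $H$, a point of $C$ is the right member of at most two pairs whose box contains no other point of $C$, one with its partner above and one with its partner below. Each point has $L$ possible intervals $H$. So there are at most $2|C|L$ such rounds for each axis and level.
\end{proof}

\subsection{Weights and flags}

A \emph{hypothesis} is a subset $C\subseteq P$. Its initial weight is $n^{-|C|}$, so the initial total weight is at most $e$. The \emph{share} of a family of hypotheses is its fraction of the current total weight. A hypothesis $C$ is \emph{single} in round $t$ if $|C\cap R_t|=1$. Its \emph{point} in that round is the element of $C\cap R_t$. Step~3 below uses the notion of a surprising hypothesis, which is defined in Section~\ref{sec:exposed}.

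\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1.} Round $t$ of the learner
\begin{enumerate}
\item Apply the following rules to earlier served rounds $s$, one application at a time, until neither applies.
\begin{enumerate}
\item If $s$ is not yet discarded and the hypotheses for which it is wild have share at least $\eps_K^{15}$, then \emph{discard} $s$ and halve the weights of these hypotheses.
\item Let $F$ be a slab of round $s$ and $i$ a stage such that $F$ does not yet have flag $i$. If the hypotheses $C$ for which $s$ is tame and $C\cap R_s$ meets $F$ have share at least $\eps_i^{15}$, then give $F$ \emph{flag $i$} and multiply the weights of these hypotheses by $1-\delta_0\lambda$.
\end{enumerate}
\item If the single hypotheses have share less than $\theta$, multiply their weights by $1+\eta\lambda$ and end the round.
\item Otherwise the round is served. Let $\nu$ be the distribution of the point of a single hypothesis drawn in proportion to weight. Select the points in (S1)--(S3). Multiply the weight of each surprising hypothesis by $1+4\lambda$, and that of every other single hypothesis by $1-\lambda$.
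\end{enumerate}
\hrule\medskip

Discarding a round only labels it. Flags and these labels are permanent, so Step~1 terminates.

\subsection{Exposed and surprising hypotheses}\label{sec:exposed}

Fix a served round $t$ and a stage $i$. Let $W$ be a $y$-anchor of this round and stage. An earlier served round $s$ is a \emph{predecessor of $t$ for $W$} if $W$ is also a stage-$i$ $y$-anchor of round $s$, and $X_t$ lies strictly between the two points that $s$ selected for $W$ in (S2). The $\eps_i^{-2}$ latest predecessors are \emph{recent}.

Let $C$ be single in round $t$, with a regular point $c$. Below, the zone, the middle and inner slabs, and the heavy quadrants are those of $c$ in round $t$ at stage $i$, and slabs are $y$-slabs. A served round $u<t$ \emph{covers} the upper side of the zone if
\begin{itemize}
\item[(C1)] $C\cap R_u=\{c\}$, and $Y_u$ contains the upper side;
\item[(C2)] some slab of round $u$ with flag $i$ contains $c$ and has its upper endpoint in the inner slab;
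\item[(C3)] round $u$ selected a point in every heavy quadrant, and for the upper quadrants this point can be taken in the inner slab.
\end{itemize}
Covering the lower side is defined symmetrically. A point is \emph{extreme} for a round $r$ and a height $h$ if it is the leftmost, rightmost, lowest, or highest point of $C\cap R_r\cap\{y\le h\}$ or of $C\cap R_r\cap\{y\ge h\}$.

\begin{definition}[Exposure]\label{def:exposed}
The hypothesis $C$ is \emph{exposed} on the $y$-axis at stage $i$ if there are $W,s,u,v$ with the following properties.
\begin{itemize}
\item[(E1)] The anchor $W$ lies in one side of the zone and misses the middle slab. Round $s$ is a recent predecessor of $t$ for $W$, and $C\cap R_s=\{c\}$.
\item[(E2)] Round $u\ge s$ covers the side containing $W$. Either $v=0$ or round $v$ covers the other side.
\item[(E3)] At most $\eps_i^{-20}$ pairs $(r,h)$ are \emph{charged}. A pair is charged if $h$ is an endpoint of a slab with flag $i$ of a served round $r<t$, the point $c$ is extreme for $r$ and $h$, and either $h$ is in the side containing $W$ and $r\ge u$, or $h$ is in the other side and $r\ge v$.
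\end{itemize}
A single hypothesis is \emph{surprising} if its point is irregular, or if it is exposed on some axis at some stage.
\end{definition}

The definition uses only $C$, the current round, and the past, so the learner can evaluate it.

\section{Surprising hypotheses have little weight}

\begin{lemma}\label{lem:share}
In every served round, the surprising hypotheses have at most one tenth of the weight of the single hypotheses.
\end{lemma}
\begin{proof}
Probabilities refer to drawing a single hypothesis in proportion to weight, so its point has distribution $\nu$. Fix a stage $i$ and write $\eps=\eps_i$. We show that exposure on the $y$-axis at stage $i$ has probability at most $\eps$. The lemma then follows from Lemma~\ref{lem:regular} by summing over axes and stages.

Fix witnesses $W,s,u,v$ for every exposed hypothesis. Group these hypotheses by $W$, by $s$, by the cell of their point, and by the set of directions of its heavy quadrants. The number of groups is at most $2\eps^{-1}\cdot\eps^{-2}\cdot4\eps^{-2}\cdot16=128\eps^{-5}$. We claim that any two hypotheses in one group satisfy at least one of the following.
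\begin{itemize}
\item[(i)] Their points have the same inner $y$-slab.
\item[(ii)] One point lies in a quadrant of the other that is not heavy.
\item[(iii)] The inner $y$-slab of one point contains the height $h$ of a pair charged for the other hypothesis.
\end{itemize}

Suppose that (i) and (ii) fail. Call the hypotheses $C_1,C_2$ and their points $p,c$, with $p$ below $c$. We treat the case in which $W$ is above the common middle slab and $c$ is northeast of $p$. The other three cases are mirror images. The northeast and southwest quadrants are heavy for both points. The inner slab of $c$ lies in the upper side of the zone of $p$, and the inner slab of $p$ lies in the lower side of the zone of $c$.

Let $u$ be the witness of $C_1$ for the upper side, and let $v$ be the witness of $C_2$ for the lower side. By (C3), round $u$ selected a point $z^+$ northeast of $p$ in the inner slab of $p$, and a point $z^-$ southwest of $p$.

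\smallskip
\emph{Case 1: $u\ge v$.} Let $h\ge y(p)$ be the endpoint given by (C2) for $u$. It lies in the inner slab of $p$. The point $z^+$ is outside $R_t$ but has its height in $Y_t$, so it lies to the right of $X_t$. Thus $x(p)<x(c)<x(z^+)$, and (C1) gives $c\in R_u$.

We also have $X_u\subseteq X_s$. This is trivial if $u=s$. If $u>s$, then $Y_u\supseteq W$, and $R_u$ avoids the two points that $s$ selected for $W$. Since $x(p)\in X_t$ lies between these points, so does all of $X_u$.

Both hypotheses have the same witness $s$, so $R_s$ contains both $p$ and $c$. It therefore contains $X_u\times[h,y(c)]$. As $C_2\cap R_s=\{c\}$, the point $c$ is the lowest point of $C_2\cap R_u\cap\{y\ge h\}$. Hence $(u,h)$ is charged for $C_2$, and (iii) holds.

\smallskip
\emph{Case 2: $v>u$.} Let $h\le y(c)$ be the endpoint given by (C2) for $v$. It lies in the inner slab of $c$, so $h\in Y_u$. Round $v$ selected a point southwest of $c$ in that inner slab. This point lies to the left of $X_t$, and as before we obtain $p\in R_v$.

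The rectangle $R_v$ avoids $z^+$ and $z^-$. Since $y(p)<y(z^+)<h$, the point $z^+$ lies to the right of $X_v$. The point $z^-$ lies to the left of $X_v$ or below $Y_v$. In the first case, $R_u$ contains every point of $R_v\cap\{y\le h\}$ above $p$. In the second, $R_u$ contains every point of $R_v\cap\{y\le h\}$ to the right of $p$. As $C_1\cap R_u=\{p\}$, the point $p$ is the highest or the rightmost point of $C_1\cap R_v\cap\{y\le h\}$. Hence $(v,h)$ is charged for $C_1$, and (iii) holds. This proves the claim.

\smallskip
Let a group have probability $\pi$, and draw two single hypotheses independently. Inner slabs have mass less than $\eps^{40}$, a quadrant that is not heavy has mass less than $\eps^{14}$ within the cell, and each hypothesis of the group has at most $\eps^{-20}$ charged pairs. The claim gives
\[
\pi^2\le\eps^{40}+8\eps^{14}+2\eps^{-20}\eps^{40}\le9\eps^{14}.
\]
All groups together therefore have probability at most $128\eps^{-5}\cdot3\eps^7\le\eps$.
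\end{proof}

\section{Every hypothesis is often surprising}

Fix a complete run of the learner. Let $S$ be the number of served rounds, $U$ the number of discarded rounds, and $N_i$ the number of slabs that receive flag $i$, where slabs of different rounds, axes, or levels count separately.

\begin{lemma}\label{lem:often}
Suppose that $C\subseteq P$ is single in $I$ served rounds and surprising in $B$ of them. Then
\[
B\ge\frac I2-U-\delta_0S-\delta_0^2\sum_{i=1}^K\eps_i^{15}N_i-O(|C|L).
\]
\end{lemma}
\begin{proof}
Among the $I$ rounds, set aside those that are ever discarded and those in which the point of $C$ is selected. There are at most $U+|C|$ of these. Rounds in which the point is irregular count toward $B$. We divide the remaining rounds into families, and show that $C$ is exposed in about half of each family or more.

\smallskip
\emph{Families.} Take a remaining round, with regular point $c$. There are $16$ possible sets of heavy directions, and $K=16\cdot15+1$. So some $16$ stages have the same set $\mathcal Q$. Let $j$ be the largest of them, and let $F^x$ and $F^y$ be the middle slabs of $c$ at stage $j$.

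For each of the other $15$ stages $i$, say that $y$ \emph{leads} if $F^y$ receives flag $i$ no later than $F^x$ does. Otherwise $x$ leads. A flag that is never given counts as given at time infinity. One axis leads on a set $A$ of eight stages. We put rounds with the same $\mathcal Q$, $j$, $A$, and leading axis in one family. There are at most $16\cdot2^K\cdot2=2^{246}$ families. They depend on the whole run, but they serve only the analysis.

Fix a family of $m$ rounds, and suppose by symmetry that $y$ leads. Write $F^x_t,F^y_t$ for the two slabs just defined in round $t$.

\smallskip
\emph{Painting.} For each $c\in C$, take a separate copy of the $y$-axis with all integers colored $0$. In order of time, each round $t$ of the family with point $c$ paints $Y_t\setminus F^y_t$ with color $t$. A \emph{breakpoint} is a pair of adjacent integers with different colors. Each painting creates at most four breakpoints.

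The $y$-zones of $c$ in round $t$ at the stages in $A$ are pairwise disjoint. They avoid $F^y_t$, since these stages are smaller than $j$. Call a zone \emph{mixed} if one of its sides has at least two colors just before round $t$ paints. That side contains a breakpoint, which round $t$ removes. The family thus has at most $4m$ mixed zones. Choose $i\in A$ for which at most $m/2$ rounds have a mixed zone, and work at stage $i$ from now on.

\smallskip
\emph{Recent predecessors.} For each round $t$ of the family, choose a $y$-anchor $W$ as in (R1) and a candidate of $R_t$ in $W$. Classify the rounds by their point $c$, by $W$, and by whether this candidate is to the left or to the right of $c$. There are at most $2|C|L$ classes.

Let $s<t$ be consecutive in a class, say with the candidates to the right of $c$. The rightmost candidate of $R_s$ in $W$ was selected and $W\subseteq Y_t$, so it lies to the right of $X_t$. Consequently the chosen candidate of $R_t$ belongs to $R_s$. The leftmost candidate of $R_s$ in $W$ was also selected, so it must lie to the left of $X_t$. Thus $s$ is a predecessor of $t$ for $W$.

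Say that $(s,t)$ \emph{skips} $(r,W)$ if $r$ is a predecessor of $t$ for $W$ with $s<r<t$. Then $X_t\subseteq X_r$. Moreover $X_r\subseteq X_s$, because $W\subseteq Y_r$ and $R_r$ avoids the points selected in round $s$. Suppose that a consecutive pair $(s',t')$ with point $c'$ also skips $(r,W)$, and that $c$ and $c'$ are on the same side of $W$. Both $x(c)$ and $x(c')$ lie in $X_r\subseteq X_s\cap X_{s'}$. Whichever point is nearer to $W$ therefore lies in both $R_s$ and $R_{s'}$, which forces $c=c'$.

It follows that at most four classes contain a pair that skips $(r,W)$, and each contains at most one. There are at most $2S/\eps_i$ choices of $(r,W)$. If $s$ is not recent, then $(s,t)$ skips at least $\eps_i^{-2}$ of them. So (E1) holds, with $s$ the previous round of the class, for all but $2|C|L+8\eps_iS$ rounds of the family.

\smallskip
\emph{Colors give covers.} Suppose that, just before round $t$ paints, a nonempty side of its zone has a single color $u>0$. We show that $u$ covers this side. By symmetry, take the upper side. Property (C1) is immediate. The interval $F^y_u$ contains $y(c)$ and misses the upper side, so its upper endpoint is in the inner slab of round $t$.

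For each direction in $\mathcal Q$, the corresponding quadrant has mass at least $\eps_j^{14}\ge\delta_{2K}$ within $F^x_u\times F^y_u$ under the distribution of round $u$. By (S1), round $u$ selected a point there. This gives (C3).

For (C2), it remains to show that $F^y_u$ has flag $i$. By (R2), some upper direction belongs to $\mathcal Q$, say northeast. The point just found in that quadrant has its height in $Y_t$, so it lies to the right of $X_t$. Hence the part of $X_t$ to the right of $c$ is contained in $F^x_u$. The part of the cell of $c$ in round $t$ that is northeast of $c$ is therefore contained in $F^x_u\times Y_u$.

This part has mass at least $\eps_i^{14}$, and the single hypotheses have share at least $\theta$. So after Step~1 of round $t$, the hypotheses with a point in $F^x_u\times Y_u$ have share at least $\theta\eps_i^{14}\ge2\eps_i^{15}$. Those for which $u$ is wild have share less than $\eps_K^{15}\le\eps_i^{15}$, because $u$ is never discarded. Since Step~1 has terminated, $F^x_u$ has flag $i$. As $y$ leads, so does $F^y_u$.

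\smallskip
\emph{Charged pairs.} Consider a round $t$ of the family that satisfies (E1) as above and whose zone is not mixed. Let $u$ be the color of the side containing $W$. Let $v$ be the color of the other side, or $0$ if that side is empty. Round $s$ painted $W$, so $u\ge s$, and (E2) holds.

If $(r,h)$ is charged in round $t$ with point $c$, then $t$ paints $h$ with a color greater than $r$. Colors only increase, so no later such round with point $c$ charges $(r,h)$. At most eight points are extreme for $r$ and $h$, and at most $2N_i$ pairs $(r,h)$ come from flagged slabs. There are thus at most $16N_i$ charges in the family, and (E3) fails in at most $16\eps_i^{20}N_i$ rounds.

\smallskip
We conclude that $C$ is exposed in at least
\[
\frac m2-2|C|L-8\eps_iS-16\eps_i^{20}N_i
\]
rounds of the family. Summing over at most $2^{246}$ families, with $\eps_i\le\delta_0^{40}$ and $\delta_0\le2^{-300}$, gives the lemma.
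\end{proof}

\section{The cost of the learner}

\begin{proof}[Proof of Proposition~\ref{prop:learner}]
Let $\Phi$ be the final total weight. Step~2 multiplies the total by at most $1+\eta\lambda\theta$. By Lemma~\ref{lem:share}, Step~3 multiplies it by at most $1-\lambda\theta/2$. A discard multiplies it by at most $1-\eps_K^{15}/2=1-5\lambda$, and giving flag $i$ multiplies it by at most $1-\delta_0\lambda\eps_i^{15}$. Therefore
\begin{equation}\label{eq:total}
\ln\Phi\le1+\eta\lambda\theta M-\frac{\lambda\theta}2S-5\lambda U-\delta_0\lambda\sum_i\eps_i^{15}N_i.
\end{equation}
The empty hypothesis keeps weight $1$, so $\ln\Phi\ge0$ and $S\le2/(\lambda\theta)+2\eta M$. Each served round selects $\theta^{-O(1)}$ points, which proves (a).

Fix $C\subseteq P$. Define $I$ and $B$ as in Lemma~\ref{lem:often}, and let $I_0$ be the number of unserved rounds in which $C$ is single. We track the logarithm of its weight, which starts at $-|C|\ln n$. Step~2 adds at least $\eta\lambda I_0/2$. Step~3 adds at least $3\lambda B-2\lambda(I-B)$. By Lemma~\ref{lem:wild}, discards subtract $O(|C|L)$. In a tame round, $C$ meets at most four slabs per axis and level. So at most $8(2K+1)K<10^6$ flags per served round affect $C$, and each subtracts at most $2\delta_0\lambda$. Hence
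\[
\ln\Phi\ge\frac{\eta\lambda}2I_0+\lambda(5B-2I)-2\cdot10^6\delta_0\lambda S-O(|C|L).
\]
Lemma~\ref{lem:often} gives
\[
\lambda(5B-2I)\ge\frac\lambda2I-5\lambda U-5\delta_0\lambda S-5\delta_0^2\lambda\sum_i\eps_i^{15}N_i-O(|C|L).
\]
Since $(2\cdot10^6+5)\delta_0\le\theta/2$ and $5\delta_0\le1$, the losses involving $S$, $U$, and $N_i$ are no larger than the corresponding terms in~\eqref{eq:total}. Comparing the two bounds on $\ln\Phi$ and using $\eta\le1$ leaves
\[
\frac{\eta\lambda}2(I_0+I)\le1+\eta\lambda\theta M+O(|C|L).
\]
Dividing by $\eta\lambda/2$ and using $1/\lambda=\theta^{-O(1)}$ proves (b).
\end{proof}

\end{document}
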